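\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\renewcommand{\SS}{\mathbf{S}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Flux}{Flux}

\newtheorem{defi}{Definition}[section]
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemm}[defi]{Lemma}
\newtheorem{coro}[defi]{Corollary}
\newtheorem{rema}[defi]{Remark}
\newtheorem{exam}[defi]{Example}
\numberwithin{equation}{section}

\title{Anisotropic minimal surfaces with vertical flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the L\'opez--Ros deformation to the critical points of an arbitrary elliptic parametric integrand on $\RR^3$, where it becomes a projective transformation of the Wulff shape. At either end of its range the deformation degenerates to a map into the plane with only odd local degrees. We deduce that a complete embedded anisotropic minimal surface with finite total curvature, genus zero and at most five ends is a plane or a catenoid. This is the Jorge--Meeks theorem for general integrands. We also prove the anisotropic form of Meeks's convex curve conjecture for surfaces with vertical flux. No symmetry or pinching of the integrand is assumed.
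\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The energy of an interface in a crystalline medium depends on its orientation. For an oriented surface $X:\Sigma\to\RR^3$ with unit normal $\nu$, it is modeled by
\begin{equation}\label{eq:energy}
\int_\Sigma F(\nu)\,dA .
\end{equation}
Critical points of \eqref{eq:energy} are called anisotropic minimal surfaces, or $F$-minimal surfaces.

\begin{defi}
A smooth function $F:\RR^3\setminus\{0\}\to(0,\infty)$ is an elliptic integrand if:
\begin{enumerate}
\item $F(t\nu)=tF(\nu)$ for all $t>0$;
\item $D^2F(\nu)$ is positive definite on $\nu^\perp$ for all $\nu\in\SS^2$.
\end{enumerate}
We do not require that $F(-\nu)=F(\nu)$.
\end{defi}

\begin{exam}
For $F(\nu)=|\nu|$, the energy is area and its critical points are the classical minimal surfaces.
\end{exam}

Several classical uniqueness theorems are known for all elliptic integrands. These include Bernstein's theorem (Jenkins \cite{Jen61}), Alexandrov's theorem (He--Li--Ma--Ge \cite{HLMG09}) and Hopf's theorem (Koiso--Palmer \cite{KP10}). For complete surfaces, see the work of G\'alvez--Mira--Tassi \cite{GMT19} on constant anisotropic mean curvature, of Inoue \cite{Ino24} on the Gauss map and Morse index, and of De Rosa--Halavati--Wang \cite{DHW26} on stable surfaces.

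The characterizations of the catenoid have been harder to transfer. For area, Jorge and Meeks \cite{JM83} proved that a complete embedded minimal surface with finite total curvature and genus zero cannot have three, four or five ends. L\'opez and Ros \cite{LR91} later excluded every number of ends greater than two. Their method extends to surfaces of any genus with vertical flux \cite{PR93}. Schoen \cite{Sch83} treated surfaces with two ends. These proofs use the Weierstrass representation or reflections in planes, and a general integrand has neither. We know of no published result that excludes even three ends for a general integrand.

Here we prove the Jorge--Meeks theorem for all elliptic integrands. By an \emph{$F$-catenoid} we mean a complete $F$-minimal annulus with embedded ends whose Gauss map is a diffeomorphism onto the complement of two antipodal points of $\SS^2$. These two points determine it up to maps $x\mapsto cx+v$ (Proposition \ref{prop:unique}).

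\begin{theo}\label{theo:main}
Let $F$ be an elliptic integrand. Let $\Sigma\subset\RR^3$ be a complete, connected, oriented, embedded $F$-minimal surface with finite total curvature and at most five ends. Assume that $\Sigma$ has genus zero or, more generally, that the flux of every cycle is perpendicular to the ends. Then $\Sigma$ is a plane or an $F$-catenoid.
\end{theo}

\begin{rema}
This falls short of the full L\'opez--Ros theorem. We do not decide whether some integrand admits an embedded example of genus zero with six or more ends. Remark \ref{rema:obstacle} and Example \ref{exam:three} explain the two obstacles.
\end{rema}

Theorem \ref{theo:main} follows from a restriction on immersed surfaces, which holds for any genus and any number of ends. The terminology is defined in Section \ref{sec:background}.

\begin{theo}\label{theo:ends}
Let $\Sigma$ be a nonflat, connected $F$-minimal surface with embedded horizontal ends and vertical flux. Let $r_\pm$ be the number of ends at which $\nu\to\pm\ee_3$. Then neither $r_+$ nor $r_-$ equals $0$ or $2$. If one of them equals $1$, then $\Sigma$ has genus zero. If both equal $1$, then $\Sigma$ is an $F$-catenoid.
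\end{theo}

The same mechanism applies to compact surfaces. Meeks conjectured that a compact connected minimal surface bounded by two convex curves in parallel planes is an annulus; see \cite{MW91}. Ros \cite{Ros96} confirmed this for surfaces with vertical flux. We obtain his conclusion for every integrand, and for a larger class of curves.

\begin{theo}\label{theo:slab}
Let $X:\Sigma\to\RR^3$ be a compact, connected $F$-minimal immersion with vertical flux, smooth up to the boundary. Suppose that $\partial\Sigma$ consists of two curves, lying in distinct horizontal planes, each of total curvature less than $4\pi$. Then $\Sigma$ is an annulus and has no horizontal tangent plane.
\end{theo}

Convex curves have total curvature $2\pi$. For nonconvex curves we have not found Theorem \ref{theo:slab} in the literature, even for area.

The proofs have three steps.
\begin{enumerate}
\item Deform $\Sigma$ through anisotropic minimal surfaces, letting the Wulff shape move by projective maps (Section \ref{sec:deformation}).
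\item Pass to the end of the deformation. The limit gives a map $\Psi:\Sigma\to\CC$ which preserves orientation and has odd local degree at every point and end (Section \ref{sec:local}).
\item Count the preimages of a point under $\Psi$, using the ends or the boundary. A map with odd local degrees and at most two sheets cannot branch (Section \ref{sec:proofs}).
\end{enumerate}
The first step combines the idea of L\'opez and Ros with the projective invariance of infinitesimal bendings, due to Darboux and Sauer (see \cite{Izm09}). For area, $d\Psi$ is a multiple of one of the Weierstrass forms $G^{\pm1}dh$. The parity in the second step then expresses the fact that this form is the square of a spinor, which Kusner and Schmitt \cite{KS96} use to restrict embedded ends.

\section{Background}\label{sec:background}

\subsection{Notation}

Surfaces are smooth and oriented, and $\nu$ is the unit normal compatible with the orientation. We write $v_3$ for the vertical component of $v\in\RR^3$ and identify horizontal vectors with points of $\RR^2$. A surface is \emph{flat} if it lies in a plane.

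A rotation $R$ takes $F$-minimal surfaces to $(F\circ R^{-1})$-minimal surfaces. Every general statement about points or ends with normal $\ee_3$ therefore has a counterpart for $-\ee_3$. We refer to this as \emph{turning the surface over}.

\subsection{Variational structure}

The integrand $F$ is the support function of a convex body $K$, the Wulff shape. Its boundary is smooth and positively curved, and $0$ is an interior point. The map $\xi=DF:\SS^2\to\partial K$ sends $\nu$ to the point with outer normal $\nu$. Strict convexity gives
\begin{equation}\label{eq:convex}
\langle \xi(\nu)-\xi(\nu'),\nu\rangle>0\qquad\text{for }\nu\neq\nu'.
\end{equation}

Along an immersion $X$ we write $\xi$ for $\xi\circ\nu$. Both $d\xi$ and $dX$ take values in $\nu^\perp$, so $d\xi=dX\circ S$ for an endomorphism $S$ of $T\Sigma$. Identifying $T\Sigma$ with $\nu^\perp$, we have $S=A\circ d\nu$ with $A=D^2F(\nu)|_{\nu^\perp}>0$. The Euler--Lagrange equation of \eqref{eq:energy} is
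\begin{equation}\label{eq:EL}
\tr S=0 .
\end{equation}
In principal directions this reads $A_{11}k_1+A_{22}k_2=0$. Hence the Gauss curvature $k_1k_2$ is nonpositive and $|d\nu|^2\le C|k_1k_2|$. Since $\nabla^2X_3=-\nu_3\,d\nu$, the height satisfies the elliptic equation
\begin{equation}\label{eq:height}
\tr(A\,\nabla^2X_3)=0 .
\end{equation}

Consider the $\RR^3$-valued one-form $\omega=\xi\times dX$. On a positive orthonormal frame $t_1,t_2$,
\[
d\omega(t_1,t_2)=St_1\times t_2-St_2\times t_1=(\tr S)\,\nu .
\]
So $\omega$ is closed on an $F$-minimal surface.

\begin{defi}[Flux]
The flux of a cycle $\gamma$ is $\Flux(\gamma)=\int_\gamma\omega$. The surface has vertical flux if $\ee_3\times\Flux(\gamma)=0$ for every cycle $\gamma$.
\end{defi}

\subsection{Geometric structure}

\begin{defi}[Embedded horizontal ends]
We say that $\Sigma$ has embedded horizontal ends if:
\begin{enumerate}
\item $\Sigma$ is a closed surface $\overline\Sigma$ with finitely many points removed;
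\item $X$ maps a punctured neighborhood of each of these points diffeomorphically onto a graph $x_3=u(x)$ over the exterior of a disk, with $Du\to0$ at infinity.
\end{enumerate}
\end{defi}

We say that a map between oriented surfaces has \emph{local degree} $m\geq1$ at a point if it is $\zeta\mapsto\zeta^m$ in some positively oriented topological charts. We will use the following standard facts about quasiregular maps.

\begin{theo}[{\cite[\S\S3.10, 5.3, 5.5]{AIM09}}]\label{theo:qr}
Let $D\subset\CC$ be a disk centered at $0$. Let $f:D\to\CC$ be continuous, smooth on $D\setminus\{0\}$, and satisfy $|f_{\bar\zeta}|\le\frac17|f_\zeta|$ there. Then $f=h\circ\chi$, where $\chi$ is a $\frac43$-quasiconformal homeomorphism and $h$ is holomorphic. In particular, $f$ is locally H\"older continuous with exponent $\frac34$. Either $f$ is constant, or it has a local degree at every point.
\end{theo}

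Suppose that a piece of an $F$-minimal surface is the graph of $u$, with upward normal. Set $L(p)=F(-p,1)$ and $Q=D^2L(0)>0$. Then \eqref{eq:EL} becomes $L_{p_ip_j}(Du)\,u_{ij}=0$. Introduce
\begin{equation}\label{eq:coords}
y=Q^{-1/2}x,\qquad \zeta=y_1+iy_2,\qquad w=\partial_\zeta u .
\end{equation}
Up to a diffeomorphism of the target, $w$ is the Gauss map. Where $|w|$ is small, the equation gives $|\Delta_yu|\le C|w||D_y^2u|$. Since $4w_{\bar\zeta}=\Delta_yu$, absorbing a term yields
\begin{equation}\label{eq:beltrami}
|w_{\bar\zeta}|\le C|w|\,|w_\zeta| .
\end{equation}

\begin{lemm}\label{lemm:gauss}
Let $\Sigma$ be connected, nonflat and $F$-minimal.
\begin{enumerate}
\item At an interior point where $\nu=\ee_3$, the function $w$ has an isolated zero, of some local degree $k\geq1$.
\item On a graphical end where $\nu\to\ee_3$, we have $|w|\le C|\zeta|^{-3/4}$. Moreover, $w$ has an isolated zero at $\zeta=\infty$, of some local degree $k\geq1$.
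\end{enumerate}
\end{lemm}

\begin{proof}
By \eqref{eq:beltrami}, Theorem \ref{theo:qr} applies to $w$. In case (2) we use the coordinate $1/\zeta$, and the H\"older estimate gives the decay.

It remains to rule out that $w$ is constant. After a rotation, the same reasoning applies at any interior point of $\Sigma$. It shows that the set of points near which $\nu$ is constant is both open and closed. As $\Sigma$ is connected and nonflat, this set is empty.
\end{proof}

Thus, if a nonflat $\Sigma$ has embedded horizontal ends, its Gauss map extends to an orientation reversing branched covering $\overline\Sigma\to\SS^2$. The integers $k$ are its multiplicities over $\ee_3$.

\section{Projective deformations}\label{sec:deformation}

\subsection{The deformation}

Put $a=F(\ee_3)$ and $b=F(-\ee_3)$, so that $-b\le x_3\le a$ on $K$. For $-1/a<\varepsilon<1/b$, the projective map
\[
\Pi_\varepsilon(x)=\frac{x}{1+\varepsilon x_3}
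\]
takes $K$ to a convex body $K_\varepsilon$. This body has smooth, positively curved boundary and contains $0$ in its interior. Its support function $F_\varepsilon$ is therefore an elliptic integrand.

\begin{prop}\label{prop:deformation}
Let $X$ be $F$-minimal with vertical flux. Then
\[
X_\varepsilon=X-\varepsilon\int\ee_3\times\omega
\]
is a well defined $F_\varepsilon$-minimal immersion.
\end{prop}

\begin{proof}
The form $\ee_3\times\omega=\xi\,dX_3-\xi_3\,dX$ is exact because the flux is vertical. We have $dX_\varepsilon=M\,dX$, where
\[
Mv=(1+\varepsilon\xi_3)v-\varepsilon v_3\,\xi=(1+\varepsilon\xi_3)^2\,D\Pi_\varepsilon(\xi)v .
\]
Here $\det M=(1+\varepsilon\xi_3)^2>0$. Hence $X_\varepsilon$ is an immersion, and its oriented tangent plane is that of $\partial K_\varepsilon$ at $\xi_\varepsilon=\Pi_\varepsilon(\xi)$. Finally,
\[
d\xi_\varepsilon=(1+\varepsilon\xi_3)^{-2}M\,dX\circ S=dX_\varepsilon\circ(1+\varepsilon\xi_3)^{-2}S ,
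\]
and the last endomorphism has trace zero.
\end{proof}

For area, $K_\varepsilon$ is an ellipsoid, and $X_\varepsilon$ is the L\'opez--Ros deformation composed with a horizontal dilation.

\begin{rema}\label{rema:obstacle}
L\'opez and Ros show that their deformation stays embedded, by applying the maximum principle at a first point of contact. The two touching sheets may have opposite normals. They then solve the same equation if the Wulff shape has a center of symmetry, but not in general. Projective maps usually destroy such a center, so this step is unavailable even when $F$ is even. We will use only the ends of the deformation.
\end{rema}

\subsection{The limit map}

As $\varepsilon\downarrow-1/a$, the point $q=\xi(\ee_3)$ is sent to infinity. Set $\eta=\xi-q$ and
\begin{equation}\label{eq:alpha}
\alpha=\ee_3\times(\eta\times dX)=\eta\,dX_3-\eta_3\,dX .
\end{equation}
This is a closed one-form with horizontal values. Its period along a cycle $\gamma$ is $\ee_3\times\Flux(\gamma)$. When the flux is vertical we may write $\alpha=d\Phi$, with $\Phi:\Sigma\to\RR^2$. Up to a constant, $\Phi=aX_{-1/a}-X_3\,q$.

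\begin{lemm}\label{lemm:jacobian}
On a positive orthonormal frame $t_1,t_2$,
\[
\alpha(t_1)\times\alpha(t_2)=\eta_3\,\langle\eta,\nu\rangle\,\ee_3 .
\]
The coefficient of $\ee_3$ is negative wherever $\nu\neq\ee_3$.
\end{lemm}

\begin{proof}
We have $(t_1)_3\,t_2-(t_2)_3\,t_1=-\ee_3\times\nu$. Therefore
\begin{align*}
\alpha(t_1)\times\alpha(t_2)
&=\eta_3^2\,\nu+\eta_3\,\eta\times(\ee_3\times\nu)\\
&=\eta_3^2\,\nu+\eta_3\big(\langle\eta,\nu\rangle\ee_3-\eta_3\nu\big)
=\eta_3\langle\eta,\nu\rangle\ee_3 .
\end{align*}
If $\nu\ne\ee_3$, two applications of \eqref{eq:convex} give $\langle\eta,\nu\rangle>0$ and $\eta_3<0$.
\end{proof}

It is convenient to correct the orientation. Identifying $\RR^2$ with $\CC$, we define
\[
\beta=\overline{Q^{-1/2}\alpha},\qquad\Psi=\overline{Q^{-1/2}\Phi}.
\]
The form $\beta$ is always defined, and $\beta=d\Psi$ when the flux is vertical.

\section{Local results}\label{sec:local}

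\subsection{Nearly horizontal graphs}

The next lemma says that $\beta$ is a square to leading order. This is the source of the parity.

\begin{lemm}\label{lemm:square}
On an $F$-minimal graph with upward normal and small gradient,
\begin{equation}\label{eq:square}
\beta=-2w^2\,d\zeta+O(|w|^3)
\end{equation}
in the coordinates \eqref{eq:coords}.
\end{lemm}

\begin{proof}
Write $p=Du$. Differentiating $L(p)=F(-p,1)$ and using Euler's relation, we get
\[
\xi=\big(-DL(p),\;L(p)-p\cdot DL(p)\big).
\]
So the horizontal part of $\eta$ is $-Qp+O(|p|^2)$, and $\eta_3=-\frac12\,p\cdot Qp+O(|p|^3)$. Since $dX_3=p\cdot dx$, formula \eqref{eq:alpha} gives
\[
\alpha=-Qp\,(p\cdot dx)+\tfrac12(p\cdot Qp)\,dx+O(|p|^3).
\]
Let $\tilde p=Q^{1/2}p=D_yu$. As a complex number, $\tilde p=2\bar w$. Then
\[
Q^{-1/2}\alpha=-\tilde p\,(\tilde p\cdot dy)+\tfrac12|\tilde p|^2dy+O(|p|^3)
=-\tfrac12\,\tilde p^{\,2}\,d\bar\zeta+O(|p|^3),
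\]
where $\tilde p^{\,2}$ is the complex square. Taking conjugates gives \eqref{eq:square}.
\end{proof}

\begin{coro}\label{coro:flux}
A nonflat, connected $F$-minimal surface of genus zero with embedded horizontal ends has vertical flux.
\end{coro}

\begin{proof}
Loops around the ends generate the first homology. Consider an end with $\nu\to\ee_3$. By Lemmas \ref{lemm:gauss} and \ref{lemm:square}, $|\beta|\le C|\zeta|^{-3/2}$ there. Integrating over $|\zeta|=R$ and letting $R\to\infty$, we see that the period of $\beta$ vanishes. So the flux around this end is vertical. For the other ends, turn the surface over.
\end{proof}

\subsection{Local degrees}

\begin{prop}\label{prop:local}
Let $\Sigma$ be a connected, nonflat $F$-minimal surface with vertical flux. Let $k\geq1$ be as in Lemma \ref{lemm:gauss}.
\begin{enumerate}
\item Where $\nu\ne\ee_3$, the map $\Psi$ is an orientation preserving local diffeomorphism.
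\item At an interior point where $\nu=\ee_3$, it has local degree $2k+1$.
\item At a graphical end where $\nu\to\ee_3$, it has a finite limit and local degree $2k-1$.
\item At a graphical end where $\nu\to-\ee_3$, it tends to $\infty$ and has local degree $1$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) is Lemma \ref{lemm:jacobian}.

We treat (2) and (3) together. In case (3), the bound $|d\Psi|\le C|\zeta|^{-3/2}$ shows that $\Psi$ has a finite limit at $\zeta=\infty$. In both cases, \eqref{eq:square} gives $|\Psi_{\bar\zeta}|\le\frac17|\Psi_\zeta|$ near the point in question. By Theorem \ref{theo:qr}, $\Psi$ has a local degree $m$ there.

Take a small round circle centered at the image of the point, and let $\gamma$ be its preimage near the point. Then $\gamma$ is a Jordan curve around the point. It is smooth by (1), because $w\neq0$ along it. Orient $\gamma$ counterclockwise in the $\zeta$-plane, so that $\gamma'$ has winding number $1$. By \eqref{eq:square},
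\begin{equation}\label{eq:tangent}
(\Psi\circ\gamma)'=-2w^2\,\gamma'\,\big(1+O(|w|)\big).
\end{equation}
In case (2), $w\circ\gamma$ has winding number $k$, and $\Psi\circ\gamma$ runs $m$ times counterclockwise around the circle. Comparing winding numbers in \eqref{eq:tangent} gives $m=2k+1$. In case (3), $\gamma$ is negatively oriented about $\infty$, so these two numbers are $-k$ and $-m$. Hence $-m=1-2k$.

In case (4), we have $\eta_3\to-(a+b)$ and $dX_3=Du\cdot dx=o(1)$. By \eqref{eq:alpha}, $d\Phi=(a+b)\,dx+o(1)$, and so $\Phi=(a+b)x+o(|x|)$. Thus $\Phi$ is a proper local diffeomorphism near the end, and so a finite covering of the exterior of a large disk. The image of a large circle $|x|=R$ winds once around the origin, so there is one sheet. By (1), $\Psi$ preserves orientation.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{theo:ends}]
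\textbf{Step 1: A branched covering.} By Proposition \ref{prop:local}, $\Psi$ extends to a continuous map $\overline\Sigma\to\CC\cup\{\infty\}$ which has an odd local degree at every point. It is therefore a branched covering. Its degree is positive, and equals the sum of the local degrees over any fiber. The fiber over $\infty$ consists of the ends where $\nu\to-\ee_3$, each with local degree one. Hence
\[
\deg\Psi=r_-\geq1 .
\]

\textbf{Step 2: Degree two is impossible.} Suppose that $r_-=2$. The local degrees are odd and at most two, so they all equal one. Then $\Psi$ is an unbranched double covering of the sphere by a connected surface, which is absurd. Turning the surface over shows that $r_+\notin\{0,2\}$ as well.

\textbf{Step 3: Degree one.} Suppose that $r_-=1$. Then $\Psi$ is a homeomorphism, so $\Sigma$ has genus zero. Turning the surface over gives the same conclusion when $r_+=1$.

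Now let $r_+=r_-=1$. Every local degree of $\Psi$ is one. By Proposition \ref{prop:local}, no point of $\Sigma$ has normal $\ee_3$, and $k=1$ at the end where $\nu\to\ee_3$. The extended Gauss map thus has a single preimage of $\ee_3$, of multiplicity one. So it is a homeomorphism $\overline\Sigma\to\SS^2$.

Finally, suppose that $d\nu$ were singular at a point of $\Sigma$. Then it would vanish there, because $|d\nu|^2\le C|k_1k_2|$. Write $\Sigma$ as a graph over its tangent plane at that point. By Bers's theorem \cite{Ber55}, after a linear change of variables the graphing function agrees to leading order, together with its gradient, with a harmonic homogeneous polynomial. This polynomial has degree at least three, so the Gauss map has multiplicity at least two at the point. This contradiction shows that $\Sigma$ is an $F$-catenoid.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
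We may assume that $\Sigma$ is nonflat. By Lemma \ref{lemm:ends}, after a rotation, $\Sigma$ has embedded horizontal ends and $|r_+-r_-|\le1$. It has vertical flux, either by assumption or by Corollary \ref{coro:flux}.

Since $r_++r_-\le5$, the smaller of the two numbers is at most $2$. By Theorem \ref{theo:ends} it equals $1$. The other is then $1$ or $2$, and the same theorem excludes $2$. So $r_+=r_-=1$, and $\Sigma$ is an $F$-catenoid.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:slab}]
Apply the strong maximum principle and Hopf's lemma to \eqref{eq:height}. The interior of $\Sigma$ lies strictly between the two planes, and $dX_3\neq0$ along $\partial\Sigma$. In particular $\nu\ne\pm\ee_3$ on $\partial\Sigma$. The surface is nonflat, since its boundary curves cannot lie in lines.

Let $\gamma$ be a boundary component. We claim that $\Psi\circ\gamma$ has winding number at most one in absolute value about almost every point.

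The total curvature of the plane curve $X\circ\gamma$ equals $\int_0^\pi n(\theta)\,d\theta$. Here $n(\theta)$ is the number of critical points on the curve of the linear function $x_1\cos\theta+x_2\sin\theta$. For almost every $\theta$ these critical points are nondegenerate, so that $n(\theta)$ is even and positive. As the total curvature is less than $4\pi$, some linear function has exactly two critical points on $X\circ\gamma$.

Along $\gamma$ we have $dX_3=0$. So \eqref{eq:alpha} gives
\[
(\Phi\circ\gamma)'=-\eta_3\,(X\circ\gamma)',\qquad-\eta_3>0 .
\]
The same linear function therefore has exactly two critical points on $\Phi\circ\gamma$. Almost every one of its level lines meets $\Phi\circ\gamma$ transversally, in at most two points. A point off the curve divides such a line into two rays. The winding number about that point is the signed number of intersections with either ray. Its absolute value is thus at most one, and the claim follows.

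For almost every $c\in\CC$, all preimages of $c$ under $\Psi$ are interior points with positive Jacobian. Their number is then the sum of the winding numbers of the two boundary images about $c$. By the claim, this is at most two.

If $\nu=\ee_3$ at some point, then $\Psi$ has local degree at least three there, by Proposition \ref{prop:local}. An open set of values would then have at least three preimages, a contradiction. Turning the surface over, we find that $\nu\ne-\ee_3$ everywhere too. So $X_3$ has no critical points, and its gradient flow identifies $\Sigma$ with $\SS^1\times[0,1]$.
\end{proof}

For six embedded ends we have $r_+=r_-=3$. The map $\zeta\mapsto\zeta^3$ has only odd local degrees, so parity gives no contradiction. In fact the value three does occur among immersed surfaces.

\begin{exam}\label{exam:three}
Let $F$ be area. On $\CC\setminus\{0,\pm1\}$ take the Weierstrass data
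\[
dh=\Big(\frac2{\zeta+1}-\frac1\zeta+\frac2{\zeta-1}\Big)d\zeta,\qquad G=\frac{d\zeta}{dh}.
\]
The residues of $dh$ are real, and the forms $G\,dh$ and $G^{-1}dh$ have no residues. So these data define a complete minimal immersion with vertical flux and four embedded horizontal ends. We have $G=0$ at three of the ends and $G=\infty$ at the fourth. Thus $\{r_+,r_-\}=\{1,3\}$.
\end{exam}

\appendix

\section{Ends of finite total curvature}

We use the following theorem.

\begin{theo}[Huber \cite{Hub57}, White \cite{Whi87}]\label{theo:white}
Let $\Sigma$ be a complete, connected, oriented surface immersed in $\RR^3$, with nonpositive Gauss curvature and $\int|d\nu|^2<\infty$. Then $\Sigma$ is a closed surface with finitely many points removed, and the Gauss map extends continuously to these points.
\end{theo}

\begin{lemm}\label{lemm:ends}
Let $\Sigma$ be a complete, connected, oriented, embedded $F$-minimal surface with finite total curvature. Then, after a rotation, $\Sigma$ has embedded horizontal ends and $|r_+-r_-|\le1$.
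\end{lemm}

\begin{proof}
Theorem \ref{theo:white} applies because $|d\nu|^2\le C|k_1k_2|$. The maximum principle for \eqref{eq:height} shows that there is at least one end. Fix an end and rotate so that its limiting normal is $\ee_3$. Represent it by a punctured closed disk $E$ on which $\nu_3\geq\frac12$.

The horizontal projection $\pi:E\to\RR^2$ satisfies $|d\pi(v)|\geq\frac12|v|$. By completeness, a path in the plane can be lifted until the lift reaches $\partial E$. Choose $R$ with $\pi(\partial E)\subset B_R$. Then $\pi$ is a covering over $\{|x|>R\}$.

We claim that $\pi$ is proper. If not, there are points of $E$ arbitrarily far from $\partial E$ whose projections lie in a fixed disk $B_{R'}$, with $R'\geq R$. Lifting segments from one such point gives a section of $\pi$ over $B_{2R'}$ that avoids $\partial E$. The annulus $\{R<|x|<2R'\}$ carries the fundamental group of $\{|x|>R\}$, so the section extends to the whole plane. Its image is open and closed in $E$ and misses $\partial E$. This is impossible, as $E$ is connected.

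The covering over $\{|x|>R\}$ is therefore finite. It is connected because $E$ has one end. Since $\Sigma$ is embedded, the sheets are ordered by height, and so there is only one. Thus the end is a graph with $Du\to0$.

After rescaling, each end meets a large sphere in a curve $C^1$-close to the great circle orthogonal to its limiting normal. Distinct great circles cross transversally, so embeddedness forces the ends to be parallel. Finally, $\Sigma$ is properly embedded and connected. It divides $\RR^3$ into two regions, and $\nu$ points into one of them. A distant vertical line meets each end exactly once, and the sign of $\nu_3$ alternates along it.
\end{proof}

\section{Uniqueness of catenoids}

\begin{prop}\label{prop:unique}
Two $F$-catenoids with the same limiting normals differ by a map $x\mapsto cx+v$, with $c\neq0$ and $v\in\RR^3$.
\end{prop}

\begin{proof}
We may assume that the limiting normals are $\pm\ee_3$. By the argument of Lemma \ref{lemm:ends}, the ends are graphs with $Du\to0$. Parametrize an $F$-catenoid by its Gauss map, and put $s=\langle X,\nu\rangle$. With $g$ the round metric, we have $X=\nabla s+s\nu$ and $dX=\nabla^2s+sg$. So \eqref{eq:EL} becomes the linear equation
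\[
\cL s:=\langle\cof A,\nabla^2s+sg\rangle=0\qquad\text{on }\SS^2\setminus\{\pm\ee_3\}.
\]
This is the linearized operator of the Minkowski problem at $K$. It is elliptic and self-adjoint, and its kernel on $\SS^2$ consists of the linear functions \cite{CY76}.

On each end, Lemma \ref{lemm:gauss} gives $|Du|\le C|x|^{-3/4}$. Hence
\[
|s|\le|u|+|x||Du|\le C|x|^{1/4}\le C|Du|^{-1/3},
\]
and $s\in L^2(\SS^2)$. The distribution $\cL s$ therefore lies in $H^{-2}$ and is supported at $\pm\ee_3$. In two dimensions this forces $\cL s=c_+\delta_{\ee_3}+c_-\delta_{-\ee_3}$. Testing against $\nu_3$ gives $c_+=c_-$. This constant is nonzero, for otherwise $s$ would be linear and $X$ constant.

Given two $F$-catenoids, it follows that $s_1-cs_2$ lies in the kernel of $\cL$ for some $c\neq0$. Then $X_1-cX_2$ is constant.
\end{proof}

\end{document}
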